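\documentclass[twoside,a4paper,12pt,centertags]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[margin=2.7cm]{geometry}
\usepackage[bookmarks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Hn}{\mathbb H^n}
\newcommand{\X}{\mathfrak X}
\newcommand{\Y}{\mathfrak Y}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\divo}{\operatorname{div}_H}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Gradient regularity in the Heisenberg group]
{A short proof of gradient regularity for variational problems
in the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
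We give a short proof that minimizers of scalar functionals with
$p$-growth in the Heisenberg group have locally bounded and H\"older
continuous horizontal gradient, for all $1<p<\infty$. The proof also
shows that the vertical derivative is locally bounded.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\Omega$ be a domain in the Heisenberg group $\Hn$, $n\ge1$, and write
$\X u=(X_1u,\dots,X_{2n}u)$ for the horizontal gradient of $u:\Omega\to\R$
and $Tu$ for its vertical derivative. This paper concerns the local
minimizers of $\int_\Omega f(\X u)\,dx$, that is, the weak solutions of
\begin{equation}\label{eq}
\divo\big(Df(\X u)\big)=\sum_{i=1}^{2n}X_i\big(D_if(\X u)\big)=0 .
\end{equation}
We assume that $f\in C^2(\R^{2n})$ and that, for some $1<p<\infty$,
$\delta\ge0$ and $L\ge1$,
\begin{equation}\label{structure}
(\delta+|z|^2)^{\frac{p-2}2}|\xi|^2\le\langle D^2f(z)\xi,\xi\rangle
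\le L(\delta+|z|^2)^{\frac{p-2}2}|\xi|^2,\qquad z,\xi\in\R^{2n}.
\end{equation}
If $\delta=0$ and $p<2$, this is understood for $z\ne0$, with
$f\in C^1(\R^{2n})\cap C^2(\R^{2n}\setminus\{0\})$. The model is the
$p$-Laplace equation $\divo(|\X u|^{p-2}\X u)=0$.

Capogna \cite{Ca} proved that $\X u$ is H\"older continuous when $p=2$.
Domokos \cite{Do} obtained $Tu\in L^p_\loc$ for $p<4$, and this led to
gradient bounds in restricted ranges of $p$ \cite{MM,MZZ}. Zhong \cite{Z}
then proved that $\X u$ is locally bounded for every $p>1$ and H\"older
continuous for $p\ge2$. Mukherjee and Zhong \cite{MZ} extended the second
result to $1<p<2$. Other presentations and extensions are in
\cite{CCLO,CM,R} and in the survey \cite{CCZ}. For general $p$, these works
rest on Zhong's mixed Caccioppoli inequalities for
$|Tu|^\beta|\X\X u|^2$, which control weighted $L^q$ norms of $Tu$ for
finite $q$.

We prove both theorems of \cite{Z} without the mixed inequalities, in the
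following form.

\begin{theorem}\label{thm:lip}
Let $1<p<\infty$ and $\delta\ge0$. Every weak solution
$u\in HW^{1,p}(\Omega)$ of \eqref{eq} has $\X u$ and $Tu$ locally bounded,
and whenever $B_{2r}\subset\Omega$,
\[
\sup_{B_r}\big(|\X u|+r|Tu|\big)\le
c\Big(\fint_{B_{2r}}(\delta+|\X u|^2)^{\frac p2}\,dx\Big)^{\frac1p},
\qquad c=c(n,p,L).
\]
\end{theorem}

\begin{theorem}\label{thm:holder}
Under the same hypotheses, $\X u$ is locally H\"older continuous. There
are $\alpha\in(0,1]$ and $c$, depending only on $n,p,L$, such that for
concentric balls $B_r\subset B_{r_0}\subset\Omega$ with $r\le r_0/2$,
\[
\max_{1\le l\le2n}\osc_{B_r}X_lu\le c\Big(\frac r{r_0}\Big)^\alpha
\Big(\fint_{B_{r_0}}(\delta+|\X u|^2)^{\frac p2}\,dx\Big)^{\frac1p}.
\]
\end{theorem}

By Theorem \ref{thm:lip}, solutions are locally Lipschitz even for the
Euclidean metric. We have not found the bound for $Tu$, uniform in
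$\delta$ and valid for all $p$, in the literature.

\begin{remark}
In \cite{Z} the oscillation estimate is printed for all $r\le r_0$. It has
to be read as an interior estimate, as in \cite{CCZ}. Indeed, for $p=2$,
$\delta=0$ and the harmonic functions
$u=m^{-1}\operatorname{Re}(x_1+ix_{n+1})^m$, $m\ge2$, we have
$\osc_{B_1}X_1u\ge1$, while $\int_{B_1}|\X u|^2\to0$ as $m\to\infty$.
The ratio $1/2$ can be replaced by any fixed ratio less than one.
\end{remark}

Let us describe the proofs. The right invariant derivatives of $u$, which
include $Tu$, solve the linearized equation with no commutator terms.
Their Caccioppoli inequality is therefore the Euclidean one. It carries
the weight $(\delta+|\X u|^2)^{(p-2)/2}$, which may degenerate where these
derivatives are large, and this is the only obstacle to Moser's iteration.
Lemma \ref{lem:main} overcomes it. This is a Hardy type inequality with a
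slightly lower power of $\delta+|\X u|^2$. Sobolev's inequality produces a
higher power, and H\"older's inequality between the two restores the
original weight. One iteration then bounds $\X u$ and $Tu$ together.

Once $Tu$ is bounded, the left and right invariant derivatives differ by
$O(r)$ on $B_r(0)$. Theorem \ref{thm:holder} then follows from the linear
theory and one De Giorgi lemma, with no distinction between $p<2$ and
$p\ge2$. This replaces the inner iteration of \cite[Lemma 4.3]{Z} and the
weighted estimates of \cite[Section 3]{MZ}. We also do not need Capogna's
theorem. Apart from basic facts on Sobolev spaces, we quote only the
De Giorgi--Nash--Moser theorem for linear equations.

Several ingredients are borrowed. The Hilbert--Haar argument of Section
\ref{sec:approx} is Zhong's. So is the treatment of the commutator term in
Lemma \ref{lem:main} by an integration by parts, see \cite[Lemma 3.5]{Z}.
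Right invariant derivatives are a familiar tool in Carnot groups, see for
instance \cite{CC,G}. Negative powers of the gradient appear in Euclidean
test functions in \cite{DS}. The alternative in Section \ref{sec:holder}
is the classical one, as in \cite{Di}. Lemma \ref{lem:trunc} is a simpler
variant of the double truncation estimate of \cite{MZ}, which goes back to
Tolksdorf \cite{To}.

\section{Preliminaries}

The letter $c$ stands for positive constants depending only on $n,p,L$,
unless we say otherwise. Suprema and oscillations are essential ones.
Integrals are taken with respect to Lebesgue measure if no measure is shown.

\subsection{Heisenberg group}
Write the points of $\Hn=\R^{2n+1}$ as $x=(x',t)$ with $x'\in\R^{2n}$. Let
$J$ be the skew-symmetric matrix with $(Jx')_i=x_{n+i}$ and
$(Jx')_{n+i}=-x_i$ for $i\le n$. The group law is
$(x',t)(y',s)=(x'+y',t+s+\frac12\langle x',Jy'\rangle)$. For $l\le2n$ set
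\[
X_l=\partial_{x_l}-\tfrac12(Jx')_l\,\partial_t,\qquad
Y_l=\partial_{x_l}+\tfrac12(Jx')_l\,\partial_t,\qquad
Y_{2n+1}=T=\partial_t .
\]
The $X_l$ are left invariant. The field $Y_k$ generates the left
translations $x\mapsto(se_k)x$, so it commutes with every $X_l$. We write
$\Y=(Y_1,\dots,Y_{2n+1})$. We have
\begin{equation}\label{comm}
[X_i,X_j]=J_{ij}T,\qquad |Tu|\le2|\X\X u|,\qquad Y_l=X_l+(Jx')_lT .
\end{equation}
Balls $B_r$ refer to the Carnot--Carath\'eodory metric. From now on they
are centered at $0$ unless a center is shown. Their measure is
proportional to $r^Q$, where $Q=2n+2$, and $|x'|<r$ in $B_r$.

The space $HW^{1,p}(\Omega)$ consists of the $u\in L^p(\Omega)$ with
$\X u\in L^p(\Omega)$, and $HW^{1,p}_0(\Omega)$ denotes the closure of
$C_0^\infty(\Omega)$ in it. On bounded open sets,
$\|v\|_p\le C\|\X v\|_p$ for $v\in HW^{1,p}_0$. We call a function
\emph{admissible} if it is bounded, belongs to $HW^{1,2}$ and has compact
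support in $B_1$. Admissible functions lie in $HW_0^{1,2}(B_1)$ and satisfy
Sobolev's inequality (see \cite{CDG})
\begin{equation}\label{sobolev}
\Big(\int|v|^{2\kappa}\Big)^{1/\kappa}\le c\int|\X v|^2,
\qquad\kappa=\frac Q{Q-2}.
\end{equation}

A \emph{cut-off function} is an $\eta\in C_0^\infty(B_1)$ with
$0\le\eta\le1$. We put
$K_\eta=1+\|\X\eta\|_\infty^2+\|\X\X\eta\|_\infty$. Mollifying indicator
functions of balls in the group, we find cut-off functions $\eta_j$ with
\begin{equation}\label{cutoff}
\spt\eta_j\subset B_{r_j},\quad \eta_j=1\text{ in }B_{r_{j+1}},\quad
K_{\eta_j}\le c\,4^j,\qquad r_j=\tfrac14+2^{-j-2},\quad j\ge0.
\end{equation}

\subsection{Sub-elliptic equations}
A weak solution of \eqref{eq} is a function $u\in HW^{1,p}(\Omega)$ with
$\int\langle Df(\X u),\X\varphi\rangle=0$ for all
$\varphi\in C_0^\infty(\Omega)$. Subtracting an affine function from $f$
does not change the equation, so we assume $f(0)=0$ and $Df(0)=0$.
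Integrating \eqref{structure} along rays gives
\begin{equation}\label{growth}
\begin{gathered}
|Df(z)|\le c(\delta+|z|^2)^{\frac{p-2}2}|z|,\\
c^{-1}(\delta+|z|^2)^{\frac p2}-c\,\delta^{\frac p2}\le f(z)
\le c(\delta+|z|^2)^{\frac p2}.
\end{gathered}
\end{equation}
Since $Df$ is strictly monotone, the comparison principle holds: if $u,v$
are weak solutions in a bounded open set and $(u-v)^+\in HW^{1,p}_0$, then
testing with $(u-v)^+$ gives $u\le v$.

If $u$ is a weak solution, $x_0\in\Hn$ and $r,\lambda>0$, then
\begin{equation}\label{scaling}
\tilde u(x)=(r\lambda)^{-1}u\big(x_0\,(rx',r^2t)\big)
\end{equation}
is a weak solution for the integrand $\lambda^{-p}f(\lambda z)$. This
integrand satisfies \eqref{structure} with the same $L$ and with
$\delta/\lambda^2$ in place of $\delta$. At corresponding points,
$\X\tilde u=\X u/\lambda$ and $T\tilde u=rTu/\lambda$. Similarly, $-u$ is a
weak solution for $f(-z)$.

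In Section \ref{sec:holder} we use the H\"older estimate and the weak
Harnack inequality for linear equations with measurable coefficients, see
\cite{CDG,KS,Lu}.

\begin{theorem}\label{thm:linear}
Let $\mathcal A$ be a measurable symmetric matrix field on $B_r$ with
eigenvalues in $[\Lambda^{-1},\Lambda]$, and let $v\in HW^{1,2}_\loc(B_r)$
be bounded. There are $C,s>0$ and $\alpha_0\in(0,1]$, depending only on $n$
and $\Lambda$, with the following properties.
\begin{itemize}
\item[(i)] If $\divo(\mathcal A\X v)=0$ weakly, then
$\osc_{B_\rho}v\le C(\rho/r)^{\alpha_0}\osc_{B_r}v$ for $\rho\le r$.
\item[(ii)] If $v\ge0$ and $\divo(\mathcal A\X v)\le0$ weakly, then
$(\fint_{B_{r/2}}v^s)^{1/s}\le C\inf_{B_{r/4}}v$.
\end{itemize}
\end{theorem}

\section{Lipschitz continuity}\label{sec:lip}

In this section and the next, $u$ is a weak solution of \eqref{eq} in
$B_1$, and we assume that
\begin{equation}\label{extra}
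\delta>0\quad\text{and}\quad
u\text{ is locally Lipschitz for the Euclidean metric.}
\end{equation}
Neither $\delta$ nor the Lipschitz constant enters the constants below,
and Section \ref{sec:approx} removes \eqref{extra}. We abbreviate
\[
V=\delta+|\X u|^2,\quad U=\delta+|\Y u|^2,\quad w=V^{\frac{p-2}2},\quad
a=Df(\X u),\quad A=D^2f(\X u).
\]
The eigenvalues of $A$ lie in $[w,Lw]$, and $|a|\le cwV^{1/2}$. By
\eqref{comm},
\begin{equation}\label{UV}
c^{-1}U\le V+|Tu|^2\le c\,U\qquad\text{in }B_1 .
\end{equation}

\subsection{Caccioppoli type inequalities}

\begin{lemma}\label{lem:diff}
The functions $Y_ku$ belong to $HW^{1,2}_\loc(B_1)$, and $\X u$ and $a$
belong to the Euclidean space $W^{1,2}_\loc(B_1)$. For admissible $\varphi$,
\begin{align}
\int\langle A\X Y_ku,\X\varphi\rangle&=0, &&1\le k\le2n+1,\label{eqY}\\
\int\langle X_la,\X\varphi\rangle&=\int T(Ja)_l\,\varphi,
&&1\le l\le2n.\label{eqX}
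\end{align}
\end{lemma}

\begin{proof}
The translate $u^s(x)=u((se_k)x)$ is a solution. So $v_s=(u^s-u)/s$ solves
$\divo(A_s\X v_s)=0$, where
$A_s=\int_0^1D^2f(\X u+\theta\X(u^s-u))\,d\theta$. By \eqref{extra}, on
each compact set the $v_s$ are bounded and the $A_s$ are bounded and
elliptic, uniformly for small $s$. Testing with $\eta^2v_s$ bounds
$\X v_s$ in $L^2_\loc$. Hence $Y_ku\in HW^{1,2}_\loc$.

By \eqref{comm}, $\X u\in HW^{1,2}_\loc$, and $T\X u=\X Tu\in L^2_\loc$.
Thus $\X u$ and $a$ are in $W^{1,2}_\loc$. As $Y_k$ commutes with $\X$, we
have $Y_ka=A\X Y_ku$ and $\divo(Y_ka)=0$, which is \eqref{eqY}. Finally,
$X_la=Y_la-(Jx')_lTa$ gives $\divo(X_la)=-T(Ja)_l$, which is \eqref{eqX}.
\end{proof}

\begin{lemma}
For admissible $\phi$, cut-off functions $\eta$ and $\beta\ge0$,
\begin{align}
\int w\phi^2|\X Tu|^2&\le c\int w|Tu|^2|\X\phi|^2,\label{cacT}\\
\int w\eta^2U^\beta|\X\Y u|^2&\le c\int wU^{\beta+1}|\X\eta|^2.\label{cacY}
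\end{align}
\end{lemma}

\begin{proof}
Test \eqref{eqY} with $\eta^2U^\beta Y_ku$ and sum over $k$. The term in
which $U^\beta$ is differentiated equals
$\frac\beta2\int\eta^2U^{\beta-1}\langle A\X U,\X U\rangle\ge0$. So the
left side of \eqref{cacY} is at most
$2L\int w\eta U^{\beta+1/2}|\X\Y u||\X\eta|$, and the Cauchy--Schwarz
inequality gives \eqref{cacY}. For \eqref{cacT}, take $k=2n+1$ and test
with $\phi^2Tu$.
\end{proof}

\subsection{Main lemma}
Since $|Tu|\le2|\X\X u|$, the next estimate acts as a Hardy inequality on
the set where $Tu$ is large. The gain lies in the factor $V^{-\eps}$.

\begin{lemma}\label{lem:main}
There is $\eps_0=\eps_0(n,p,L)\in(0,\frac12]$ such that, for
$0\le\eps\le\eps_0$ and admissible $\phi$,
\[
\int wV^{-\eps}\phi^2|\X\X u|^2\le
c\int wV^{1-\eps}|\X\phi|^2+c\int wV^{\frac12-\eps}\phi^2|\X Tu| .
\]
\end{lemma}

\begin{proof}
Put $\psi=V^{-\eps}\phi^2$. By \eqref{comm} and $X_la=AX_l\X u$,
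\[
\langle X_la,\X X_lu\rangle=\langle AX_l\X u,X_l\X u\rangle-Tu\,X_l(Ja)_l .
\]
Test \eqref{eqX} with $\psi X_lu$, sum over $l$, and integrate by parts
the term containing $X_l(Ja)_l$. We obtain
\begin{align*}
\sum_l\int\psi\langle AX_l\X u,X_l\X u\rangle
={}&\int\psi\langle JTa,\X u\rangle-\int\langle Ja,\X(\psi Tu)\rangle\\
&-\sum_l\int X_lu\,\langle X_la,\X\psi\rangle .
\end{align*}
We have $|Ta|\le Lw|\X Tu|$, $|X_la|\le Lw|\X\X u|$, $|a|\le cwV^{1/2}$ and
$|Tu|\le2|\X\X u|$. Therefore
\[
\int w\psi|\X\X u|^2\le
c\int wV^{\frac12}\big(\psi|\X Tu|+|\X\X u||\X\psi|\big).
\]
Now insert
\[
V^{\frac12}|\X\psi|\le2\eps\psi|\X\X u|+2V^{\frac12-\eps}|\phi||\X\phi| .
\]
The contribution of the first term is absorbed on the left if $\eps_0$ is
small. Young's inequality handles the second.
\end{proof}

\subsection{The gradient bound}

\begin{theorem}\label{thm:apriori}
Under assumption \eqref{extra},
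$\ \sup_{B_{1/4}}(|\X u|+|Tu|)^p\le c\int_{B_1}V^{p/2}$.
\end{theorem}

\begin{proof}
\emph{Step 1: the initial estimate} (compare \cite[Section 4]{CCZ} for
$p=2$). Take a cut-off function with $\eta=1$ in $B_{1/2}$ and
$K_\eta\le c$. Let $S=\int w\eta^4|Tu|^2$ and $H=\int_{B_1}V^{p/2}$. Apply
Lemma \ref{lem:main} with $\eps=0$ and $\phi=\eta^2$, and then
\eqref{cacT} with $\phi=\eta^3$:
\[
S\le cH+cH^{\frac12}\Big(\int w\eta^6|\X Tu|^2\Big)^{\frac12}
\le cH+cH^{\frac12}S^{\frac12}.
\]
Thus $S\le cH$, and \eqref{UV} gives
\begin{equation}\label{start}
\int_{B_{1/2}}wU\le c\int_{B_1}V^{\frac p2}.
\end{equation}

\emph{Step 2: a reverse H\"older inequality.} Set
\[
\eps=\eps_0,\qquad\sigma=V/U,\qquad d\nu=\sigma^{\frac p2-1}\,dx .
\]
Given a cut-off function $\eta$ and $q\ge p/2$, let $\beta=q-p/2$ and
\[
N=q^2K_\eta\int_{\spt\eta}U^q\,d\nu=q^2K_\eta\int_{\spt\eta}wU^{\beta+1}.
\]
We use Lemma \ref{lem:main} with $\phi=\eta U^{(\beta+\eps)/2}$. Since
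$V\le cU$, $|\X U|\le2U^{1/2}|\X\Y u|$ and $1+\beta\le2q$,
\begin{align*}
V^{1-\eps}\big(\phi^2+|\X\phi|^2\big)
&\le c\big(\eta^2+|\X\eta|^2\big)U^{\beta+1}+cq^2\eta^2U^\beta|\X\Y u|^2,\\
V^{\frac12-\eps}\phi^2|\X Tu|
&\le c\eta^2U^{\beta+1}+c\eta^2U^\beta|\X\Y u|^2 .
\end{align*}
By \eqref{cacY}, the integrals of both right sides against $w$ are at most
$cN$. Together with the lemma, this gives
\begin{equation}\label{three}
\int wV^{-\eps}\big(\phi^2|\X\X u|^2+V\phi^2+V|\X\phi|^2\big)\le cN .
\end{equation}
Let $F=V^{\frac p4-\frac\eps2}\phi$, so that
\[
F^2=wV^{1-\eps}\phi^2=\eta^2U^q\sigma^{\frac p2-\eps}.
\]
Up to a constant, the integrand in \eqref{three} dominates $|\X F|^2$. It
also dominates $F^2/\sigma=wV^{-\eps}\phi^2U$, because
$U\le c(V+|\X\X u|^2)$. Hence, by \eqref{sobolev},
\begin{equation}\label{two}
\int\eta^2U^q\,\sigma^{\frac p2-1-\eps}\le cN,\qquad
\int(\eta^2U^q)^\kappa\,\sigma^{\kappa(\frac p2-\eps)}\le(cN)^\kappa .
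\end{equation}
As $0<\eps\le\frac12$, the number $\frac p2-1$ lies strictly between these
two exponents of $\sigma$. Define $\theta\in(0,1)$ and $\chi>1$, which do
not depend on $q$, by
\[
(1-\theta)\big(\tfrac p2-1-\eps\big)+\theta\kappa\big(\tfrac p2-\eps\big)
=\tfrac p2-1,\qquad\chi=1-\theta+\theta\kappa .
\]
H\"older's inequality and \eqref{two} yield
\begin{equation}\label{reverse}
\Big(\int(\eta^2U^q)^\chi\,d\nu\Big)^{1/\chi}
\le cq^2K_\eta\int_{\spt\eta}U^q\,d\nu .
\end{equation}

\emph{Step 3: iteration.} Let $q_j=\chi^jp/2$ and
$I_j=\int_{B_{r_j}}U^{q_j}\,d\nu$. With the functions \eqref{cutoff},
inequality \eqref{reverse} gives $I_{j+1}^{1/\chi}\le c(4\chi^2)^jI_j$.
Since $\sum(j+1)\chi^{-j}<\infty$, it follows that
$I_j^{\chi^{-j}}\le cI_0$ for all $j$. The measure $\nu$ has the same null
sets as Lebesgue measure, so
\[
\sup_{B_{1/4}}U^{\frac p2}\le cI_0=c\int_{B_{1/2}}wU .
\]
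We conclude by \eqref{start} and \eqref{UV}.
\end{proof}

\section{H\"older continuity of the horizontal gradient}\label{sec:holder}

We keep assumption \eqref{extra} and the notation of Section
\ref{sec:lip}. By Theorem \ref{thm:apriori} and scaling, it will suffice
to study solutions with
\begin{equation}\label{normal}
\max_i|X_iu|\le1\quad\text{and}\quad|Tu|\le\gamma\qquad\text{in }B_1 .
\end{equation}
The number $\gamma\in(0,\frac18]$ is fixed in Lemma \ref{lem:alt}, and no
constant before that point depends on it. Put $w_0=(\delta+1)^{(p-2)/2}$.
The bound for $|Df(z)|$ in \eqref{growth} increases with $|z|$, so
\eqref{normal} implies
\begin{equation}\label{w0}
|a|\le cw_0\ \text{ in }B_1,\qquad
c^{-1}w_0\le w\le cw_0\ \text{ where }|\X u|\ge\tfrac14 .
\end{equation}

\subsection{Caccioppoli inequality}
For levels $\frac14\le k'<k\le\frac12$ define
\[
b(s)=\operatorname{dist}\big(s,\R\setminus(k',k)\big),\qquad
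h(s)=\int_s^\infty b^2 .
\]
Then $0\le b,h\le1$. Moreover, $h=0$ on $[k,\infty)$ and $h=(k-k')^3/12$
on $(-\infty,k']$.

\begin{lemma}\label{lem:trunc}
Assume \eqref{normal}. Let $v=X_lu$, let $\eta$ be a cut-off function, and
let $E=\{v<k\}\cap\spt\eta$. Then
\[
\int|\X(\eta h(v))|^2\le cK_\eta|E| .
\]
\end{lemma}

\begin{proof}
Write $b,h$ for $b(v),h(v)$. Since $\X h=-b^2\X v$, it suffices to prove
the bound for $P=\int\eta^2b^2|\X v|^2$. Test \eqref{eqX} with $\eta^2h$
and integrate by parts:
\[
\int\eta^2b^2\langle AX_l\X u,\X v\rangle
=\int(Ja)_l\,T(\eta^2h)-\int\big\langle a,X_l\big(h\,\X(\eta^2)\big)\big\rangle .
\]
On the left, $|X_l\X u-\X v|=|Tu|\le1$, and $w$ is comparable to $w_0$
where $b\ne0$. On the right, $|a|\le cw_0$ and $Th=-b^2X_lTu$. Dividing by
$w_0$, we get
\begin{align*}
P&\le cK_\eta|E|+c\int\eta|\X\eta|\,b^2|\X v|+c\int\eta^2b^2|\X Tu|\\
&\le cK_\eta|E|+c\big(K_\eta|E|P\big)^{\frac12}
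+c|E|^{\frac12}\Big(\int\eta^2b^4|\X Tu|^2\Big)^{\frac12}.
\end{align*}
For the last integral, use \eqref{cacT} with $\phi=\eta b^2$. Both $\phi$
and $\X\phi$ vanish almost everywhere outside $\{k'<v<k\}$, so the weight
cancels by \eqref{w0}. Since $|Tu|\le1$,
\[
\int\eta^2b^4|\X Tu|^2\le c\int|\X(\eta b^2)|^2\le cK_\eta|E|+cP .
\]
Hence $P\le cK_\eta|E|+c(K_\eta|E|P)^{1/2}$, and so $P\le cK_\eta|E|$.
\end{proof}

\begin{corollary}\label{cor:dg}
There is $\tau=\tau(n,p,L)>0$ with the following property. If
\eqref{normal} holds and $|\{X_lu<\frac12\}\cap B_{1/2}|\le\tau$, then
$X_lu\ge\frac14$ in $B_{1/4}$.
\end{corollary}

\begin{proof}
We use the numbers $r_j$ of \eqref{cutoff} both as radii and as levels. Set
$m_j=|\{X_lu<r_j\}\cap B_{r_j}|$. Lemma \ref{lem:trunc} with $k=r_j$,
$k'=r_{j+1}$, $\eta=\eta_j$, followed by \eqref{sobolev}, gives
$m_{j+1}\le(c\,2^{8j}m_j)^\kappa$. If $m_0$ is small enough, induction
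yields $m_j\le2^{-8\kappa j/(\kappa-1)}m_0$, which tends to $0$.
\end{proof}

\subsection{The oscillation estimate}

\begin{lemma}\label{lem:alt}
There is $\gamma=\gamma(n,p,L)\in(0,\frac18]$ such that \eqref{normal}
implies
\[
\max_i|X_iu|\le1-\gamma\ \text{ in }B_{1/4}\qquad\text{or}\qquad
|\X u|\ge\tfrac14\ \text{ in }B_{1/4}.
\]
\end{lemma}

\begin{proof}
Suppose that the second statement fails, and fix $l$. By Corollary
\ref{cor:dg}, the set $\{X_lu<\frac12\}\cap B_{1/2}$ has measure greater
than $\tau$. By \eqref{comm}, $|Y_lu-X_lu|\le\gamma\le\frac18$ in $B_1$. So
\[
v=1+\gamma-\max\big(Y_lu,\tfrac58\big)
\]
is non-negative in $B_1$, and $v\ge\frac38$ on that set. Being the minimum
of a constant and a solution of \eqref{eqY}, $v$ satisfies
$\divo(A\X v)\le0$.

Let $\mathcal A=A/w_0$ on $\{Y_lu>\frac58\}$, and let $\mathcal A$ be the
identity elsewhere. Then $\mathcal A\X v=A\X v/w_0$ almost everywhere.
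Since $X_lu>\frac12$ on $\{Y_lu>\frac58\}$, \eqref{w0} shows that Theorem
\ref{thm:linear}(ii) applies with $\Lambda=\Lambda(n,p,L)$. It gives
$v\ge3\gamma_0$ in $B_{1/4}$, with $\gamma_0\in(0,\frac18]$ depending only
on $n,p,L$. Choosing $\gamma=\gamma_0$, we find
\[
X_lu\le Y_lu+\gamma\le1+2\gamma-v\le1-\gamma\qquad\text{in }B_{1/4}.
\]
The same argument applies to $-u$.
\end{proof}

\begin{theorem}\label{thm:apriori2}
There is $\alpha=\alpha(n,p,L)\in(0,1]$ such that, under assumption
\eqref{extra},
\[
\max_l\osc_{B_r}X_lu\le cr^\alpha\Big(\int_{B_1}V^{\frac p2}\Big)^{\frac1p},
\qquad0<r\le\tfrac14 .
\]
\end{theorem}

\begin{proof}
Rescale by \eqref{scaling}, with radius $\frac14$ and
$\lambda=c\gamma^{-1}(\int_{B_1}V^{p/2})^{1/p}$. By Theorem
\ref{thm:apriori}, it is then enough to show that \eqref{normal} implies
$\osc_{B_r}X_lu\le cr^\alpha$ for $r\le1$. Let $u_j$ be the rescaling
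\eqref{scaling} of $u$ about $0$, with radius $4^{-j}$ and
$\lambda=(1-\gamma)^j$. All of these satisfy $|Tu_j|\le\gamma$ in $B_1$.
Take $\alpha\in(0,1]$ with $1-\gamma\le4^{-\alpha}$.

If $u_j$ satisfies \eqref{normal} and $4^{-j-1}<r\le4^{-j}$, then
\[
\osc_{B_r}X_lu\le2(1-\gamma)^j\le2(4r)^\alpha .
\]
It remains to treat the case in which $u_0,\dots,u_m$ satisfy
\eqref{normal}, $u_{m+1}$ does not, and $r\le4^{-m-1}$. Lemma
\ref{lem:alt} then gives $|\X u_m|\ge\frac14$ in $B_{1/4}$. By \eqref{eqY}
and \eqref{w0}, Theorem \ref{thm:linear}(i) applies to $Y_lu_m$ in
$B_{1/4}$, with $\Lambda=\Lambda(n,p,L)$. Decrease $\alpha$ so that
$\alpha\le\alpha_0$. Since $|Y_lu_m|\le2$, \eqref{comm} yields
\[
\osc_{B_\rho}X_lu_m\le\osc_{B_\rho}Y_lu_m+2\rho\le c\rho^\alpha,
\qquad\rho\le\tfrac14 .
\]
With $\rho=4^mr$ we get
$\osc_{B_r}X_lu\le c(1-\gamma)^m(4^mr)^\alpha\le cr^\alpha$.
\end{proof}

\section{Approximation}\label{sec:approx}

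It remains to remove \eqref{extra}. Fix a Euclidean ball $G$ centered at
$0$, and $R=R(n)$, such that $B_1\Subset G\Subset B_R$.

\subsection{Hilbert--Haar existence theory}
We follow the argument of \cite[Section 5.1]{Z}, observing that it gives
Lipschitz continuity for the Euclidean metric. All distances in this
subsection are Euclidean.

\begin{lemma}\label{lem:HH}
Let $\delta>0$ and $\phi\in C_0^\infty(\R^{2n+1})$. If
$u\in\phi+HW^{1,p}_0(G)$ is a weak solution of \eqref{eq} in $G$, then $u$
is Lipschitz in $G$.
\end{lemma}

\begin{proof}
Here the constants $C,C'$ may depend on $\phi$ and $G$. If $\ell$ is an
affine function on $\R^{2n+1}$, then $\X\X\ell$ is a multiple of $J$. As
$D^2f$ is symmetric, $\ell$ solves \eqref{eq}. For $y\in\partial G$ and
$x\in G$ we have $|x-y|^2\le2\langle y,y-x\rangle$. By Taylor's formula,
$\phi$ therefore lies, on $G$, between the affine functions
\[
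\ell^\pm(x)=\phi(y)+\langle D\phi(y),x-y\rangle
\pm\|D^2\phi\|_\infty\langle y,y-x\rangle .
\]
By comparison, so does $u$. Using a countable dense set of points $y$, we
conclude that
\begin{equation}\label{boundary}
|u(x)-\phi(y)|\le C|x-y|\qquad
\text{for a.e. }x\in G\text{ and all }y\in\partial G .
\end{equation}

Let $g\in\Hn$ with $0<|g|\le1$, and let $G_g=\{x\in G:gx\in G\}$. Note that
$|gx-x|\le C|g|$ on $\overline G$. If $x\in G_g$ is within distance $|g|$
of $\partial G_g$, then some $y\in\partial G$ satisfies
$|x-y|+|gx-y|\le C|g|$. So \eqref{boundary} gives
\[
|u(gx)-u(x)|\le C'|g|
\]
almost everywhere near $\partial G_g$. Both $u$ and $u(g\,\cdot)$ are
solutions in $G_g$, so by comparison the inequality holds almost
everywhere in $G_g$. Taking $g=se_k$ and $s\to0$, we see that $\Y u$ is
bounded in $G$. Hence so is the Euclidean gradient of $u$.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:lip} and Theorem \ref{thm:holder}}
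Let $\delta\ge0$, let $u\in HW^{1,p}(\Omega)$ be a weak solution, and
suppose first that $B_R\subset\Omega$. We regularize the integrand and the
boundary values at the same time.

Let $f_k=f*\zeta_k$, where $\zeta_k$ is the standard even mollifier on
$\R^{2n}$ supported in $\{|z|\le1/k\}$, and let $\delta_k=\delta+k^{-2}$.
By convexity, $f_k\ge f$. Since $Df$ is continuous and $D^2f$ is locally
integrable, $D^2f_k=D^2f*\zeta_k$. Moreover,
\[
c^{-1}(\delta_k+|z|^2)^{\frac{p-2}2}\le
\int(\delta+|z-y|^2)^{\frac{p-2}2}\zeta_k(y)\,dy
\le c(\delta_k+|z|^2)^{\frac{p-2}2}.
\]
To check this, scale to $k=1$. If $\delta+|z|^2\ge4$, then
$\delta+|z-y|^2$ is comparable to $\delta_1+|z|^2$ for $|y|\le1$.
Otherwise the integral lies between $3^{p-2}$ and
$\int|z-y|^{p-2}\zeta_1(y)\,dy$, and the latter is a positive continuous
function of $z$ on $\{|z|\le2\}$. Thus a constant multiple of $f_k$
satisfies \eqref{structure} with $\delta_k>0$, and with $L$ replaced by a
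constant depending only on $n,p,L$.

Choose $\phi_k\in C_0^\infty(\R^{2n+1})$ converging to $u$ in
$HW^{1,p}(G)$. By the direct method, $\int_Gf_k(\X v)$ has a minimizer
$u_k$ in $\phi_k+HW^{1,p}_0(G)$. By \eqref{growth},
$|f_k(z)-f(z)|\le ck^{-1}(1+\delta+|z|^2)^{(p-1)/2}$, and so
\begin{equation}\label{energy}
\int_Gf(\X u_k)\le\int_Gf_k(\X u_k)\le\int_Gf_k(\X\phi_k)
\longrightarrow\int_Gf(\X u).
\end{equation}
Using \eqref{growth} again, we get
\[
\limsup_{k\to\infty}\int_G(\delta_k+|\X u_k|^2)^{\frac p2}
\le c\int_G(\delta+|\X u|^2)^{\frac p2}.
\]
A subsequence of $(u_k)$ therefore converges weakly in $HW^{1,p}(G)$ to
some $\bar u\in u+HW^{1,p}_0(G)$. By \eqref{energy} and lower
semicontinuity, $\int_Gf(\X\bar u)\le\int_Gf(\X u)$. Since $f$ is strictly
convex, the weak solution $u$ is the only minimizer in this class. Hence
$\bar u=u$.

By Lemma \ref{lem:HH}, each $u_k$ satisfies \eqref{extra}. So Theorems
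\ref{thm:apriori} and \ref{thm:apriori2} apply to $u_k$, with constants
independent of $k$. Bounds on suprema and oscillations of derivatives pass
to distributional limits, so both estimates hold for $u$.

Now let $B_\rho(x)\subset\Omega$ be any ball, and let $M^p$ be the average
of $(\delta+|\X u|^2)^{p/2}$ over it. After the scaling \eqref{scaling},
what we have proved reads
\[
\sup_{B_{\rho/(4R)}(x)}\big(|\X u|+\rho|Tu|\big)\le cM,\qquad
\osc_{B_r(x)}X_lu\le c\Big(\frac r\rho\Big)^\alpha M
\quad\text{for }r\le\frac\rho{4R}.
\]
Theorem \ref{thm:lip} follows from the first estimate, applied with
$\rho=r$ at each point $x$ of the smaller ball in its statement. Theorem
\ref{thm:holder} follows from the second estimate with $\rho=r_0$ when
$r\le r_0/(4R)$, and from Theorem \ref{thm:lip} when
$r_0/(4R)<r\le r_0/2$. \qed

\begin{thebibliography}{99}

\bibitem{Ca} L. Capogna, \emph{Regularity of quasi-linear equations in the
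Heisenberg group}, Comm. Pure Appl. Math. 50 (1997), 867--889.

\bibitem{CC} L. Capogna and G. Citti, \emph{Generalized mean curvature flow
in Carnot groups}, Comm. Partial Differential Equations 34 (2009), 937--956.

\bibitem{CCLO} L. Capogna, G. Citti, E. Le Donne and A. Ottazzi,
\emph{Conformality and $Q$-harmonicity in sub-Riemannian manifolds},
J. Math. Pures Appl. 122 (2019), 67--124.

\bibitem{CCZ} L. Capogna, G. Citti and X. Zhong, \emph{Regularity theory of
quasilinear elliptic and parabolic equations in the Heisenberg group},
arXiv:2212.10605.

\bibitem{CDG} L. Capogna, D. Danielli and N. Garofalo, \emph{An embedding
theorem and the Harnack inequality for nonlinear subelliptic equations},
Comm. Partial Differential Equations 18 (1993), 1765--1794.

\bibitem{CM} G. Citti and S. Mukherjee, \emph{Regularity of quasi-linear
equations with H\"ormander vector fields of step two}, Adv. Math. 408
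(2022), 108593.

\bibitem{DS} L. Damascelli and B. Sciunzi, \emph{Regularity, monotonicity
and symmetry of positive solutions of $m$-Laplace equations},
J. Differential Equations 206 (2004), 483--515.

\bibitem{Di} E. DiBenedetto, \emph{$C^{1+\alpha}$ local regularity of weak
solutions of degenerate elliptic equations}, Nonlinear Anal. 7 (1983),
827--850.

\bibitem{Do} A. Domokos, \emph{Differentiability of solutions for the
non-degenerate $p$-Laplacian in the Heisenberg group}, J. Differential
Equations 204 (2004), 439--470.

\bibitem{G} N. Garofalo, \emph{A note on monotonicity and Bochner formulas
in Carnot groups}, Proc. Roy. Soc. Edinburgh Sect. A 153 (2023).

\bibitem{KS} J. Kinnunen and N. Shanmugalingam, \emph{Regularity of
quasi-minimizers on metric spaces}, Manuscripta Math. 105 (2001), 401--423.

\bibitem{Lu} G. Lu, \emph{Weighted Poincar\'e and Sobolev inequalities for
vector fields satisfying H\"ormander's condition and applications},
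Rev. Mat. Iberoamericana 8 (1992), 367--439.

\bibitem{MM} J. J. Manfredi and G. Mingione, \emph{Regularity results for
quasilinear elliptic equations in the Heisenberg group}, Math. Ann. 339
(2007), 485--544.

\bibitem{MZZ} G. Mingione, A. Zatorska-Goldstein and X. Zhong,
\emph{Gradient regularity for elliptic equations in the Heisenberg group},
Adv. Math. 222 (2009), 62--129.

\bibitem{MZ} S. Mukherjee and X. Zhong, \emph{$C^{1,\alpha}$-regularity for
variational problems in the Heisenberg group}, Anal. PDE 14 (2021), 567--594.

\bibitem{R} D. Ricciotti, \emph{On the $C^{1,\alpha}$ regularity of
$p$-harmonic functions in the Heisenberg group}, Proc. Amer. Math. Soc. 146
(2018), 2937--2952.

\bibitem{To} P. Tolksdorf, \emph{Regularity for a more general class of
quasilinear elliptic equations}, J. Differential Equations 51 (1984),
126--150.

\bibitem{Z} X. Zhong, \emph{Regularity for variational problems in the
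Heisenberg group}, arXiv:1711.03284.

\end{thebibliography}

\end{document}
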